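\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\hd}{\dim_{\rm H}}
\newcommand{\PP}{\mathrm P}

\begin{document}
\title[A short proof of the dimension drop theorem]{A short proof of the dimension drop theorem for continued fractions with large coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Jarn\'{\i}k, Good and {\L}uczak show that forcing the coefficients of a continued fraction to grow lowers the Hausdorff dimension from $1$ to $1/2$, and then towards $0$. Fang, Moreira and Zhang described this drop when large coefficients are prescribed along a sparse sequence of positions and the remaining coefficients are either bounded or unrestricted.

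We give a short, self-contained proof of their theorem in all three of its regimes. One estimate of a partition function yields a criterion for both upper and lower bounds. The lower bound rests on H\"older's inequality and needs no block construction or gap estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Each $x\in\mathbb I:=[0,1)\setminus\mathbb Q$ has a continued fraction expansion $[a_1(x),a_2(x),\dots]$, and large coefficients $a_n(x)$ correspond to good rational approximations of $x$. Jarn\'{\i}k \cite{Jar} proved in 1928 that the numbers with bounded coefficients form a set of Hausdorff dimension $1$. In 1941, Good \cite{Goo} found that the condition $a_n(x)\to\infty$ gives dimension $1/2$. In 1997, {\L}uczak \cite{Luc} and Feng et al.\ \cite{FWLT} showed that $a_n(x)\geq\exp(b^n)$, with $b>1$, gives dimension $1/(b+1)$, whether it is imposed for all $n$ or for infinitely many.

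Values between $1/2$ and $1$ arise when the large coefficients are rare. Wang and Wu \cite{WW} obtained them from the condition that $a_n(x)\geq B^n$ infinitely often, and Hussain and Shulga \cite{HS} extended this to blocks of exponentially large coefficients. Motivated also by a jump in dimension found by Liao and Rams \cite{LR16}, Fang, Moreira and Zhang \cite{FMZ} allowed a general sparse sequence of positions. Their main theorem is the subject of this paper.

\subsection{Statement of the main result}
Fix positive integers $n_1<n_2<\cdots$ and positive real numbers $s_k,t_k$ tending to infinity. We call a position $n\in\N$ \emph{free} if it is not one of the $n_k$. Put
\begin{align*}
E_L&:=\{x\in\mathbb I: s_k<a_{n_k}(x)\leq s_k+t_k\text{ for all large }k\},\\
E&:=\{x\in E_L: a_n(x)\text{ is bounded over the free positions }n\},
\end{align*}
and $L_k:=\log s_1+\dots+\log s_k$. The hypotheses are:
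\begin{enumerate}
\item[(H1)] $n_k/k\to\infty$;
\item[(H2)] $\log s_k/\log t_k\to1$;
\item[(H3)] $\alpha:=\lim_k L_k/n_k$ and $\beta:=\lim_k(\log s_k)/n_k$ exist in $[0,\infty]$.
\end{enumerate}
With $q(w)$ the denominator of the finite continued fraction whose coefficients form the word $w$, the Diophantine pressure function is
\[
\PP(\theta):=\lim_{m\to\infty}\frac1m\log\sum_{w\in\N^m}q(w)^{-2\theta}.
\]

\begin{thmx}[Fang, Moreira and Zhang \cite{FMZ}]\label{main}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\begin{enumerate}
\item[(i)] If $0<\alpha<\infty$, then $\hd E=\hd E_L=\theta(\alpha,\beta)$, the unique solution of
\[
\PP(\theta)=(2\alpha-\beta)\theta-(\alpha-\beta).
\]
\item[(ii)] If $\alpha=0$, then $\hd E=\hd E_L=1$.
\item[(iii)] If $\alpha=\infty$, then, with $1/\infty=0$,
\[
\hd E=\frac1{2+\xi}\qquad\text{and}\qquad\hd E_L=\frac1{\gamma+1},
\]
where
\[
\xi:=\limsup_{k\to\infty}\frac{\log s_{k+1}}{L_k},\qquad
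\gamma:=\limsup_{k\to\infty}\exp\Big(\frac{\log\log s_k}{n_k}\Big).
\]
\end{enumerate}
\end{thmx}

Our proof uses only the definition of Hausdorff dimension and the textbook facts \eqref{mult}--\eqref{approx}. The next two remarks compare it with earlier work.

\begin{remark}
In \cite{FMZ}, the upper bound in (i) passes through an auxiliary limsup set, which is covered by counting all possible positions and sizes of large coefficients. The lower bound selects blocks whose cylinders have comparable lengths, builds a Cantor set from them, and estimates its gaps case by case. That construction is adapted for (ii) and (iii), and $E_L$ requires a second one.

Here all of these steps are replaced by Proposition \ref{crit}, which reads off the dimension from the sign of a single expression. The proposition uses neither (H1) nor (H3), so it also applies when no position is free, and this gives the lower bound for $E_L$ in (iii). The only other ingredient is the upper bound in {\L}uczak's theorem, whose proof we include. We do not reprove the dimension formula for the auxiliary set, which is a separate result of \cite{FMZ}.
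\end{remark}

\begin{remark}
The closest precedent for our lower bound, Lemma \ref{lower}, is the theorem of Rempe-Gillen and Urba\'nski on non-autonomous conformal systems \cite[Theorem 3.2]{RU}. The weights in our proof are theirs, as is the idea of correcting the partition function by the number of branches. Our one-dimensional variant has a shorter proof and no condition on the relative sizes of the branches. Reducing an interval to families of cylinders with a common parent is familiar from Moran sets \cite{FWW}; for continued fractions, see \cite{LZ}.

The cover in Section \ref{sec:up} is the usual one, as in \cite{WW}. The formula for $\hd E$ when $n_k=k$ is essentially that of \cite[Lemma 3.2]{FLWW} and \cite[Lemma 2.3]{LR22}. In Section \ref{sec:EL}, the comparison of $q_{n+1}$ with a power of $q_n$ is due to {\L}uczak \cite{Luc}, and Shang and Fang \cite{SF} have already given a short proof of his upper bound. The idea of filling the free positions with doubly exponential coefficients comes from \cite[Section 5.2]{FMZ}.
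\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:pre} contains the facts about pressure that we need and the general lower bound. Section \ref{sec:crit} establishes the criterion. Statements (i) and (ii) are deduced together in Section \ref{sec:finite}, and (iii) in Section \ref{sec:infinite}.

\section{Preliminaries}\label{sec:pre}
We write $|U|$ for the length of an interval, $\sharp A$ for the cardinality of a set, and $uv$ for the concatenation of two words. Changing finitely many $s_k,t_k$ affects none of $E$, $E_L$, $\alpha$, $\beta$, $\xi$, $\gamma$, so we assume throughout that $s_k,t_k\geq2$.

\subsection{Continued fractions}
For $w=(a_1,\dots,a_n)\in\N^n$, write $[a_1,\dots,a_n]=p(w)/q(w)$ in lowest terms, and let $q(\emptyset)=1$. The \emph{cylinder} $I(w)$ of order $n$ is the open interval whose irrational points are the numbers with expansion beginning with $w$. Cylinders of a given order are disjoint, their lengths sum to $1$, and $I(uv)\subseteq I(u)$. If $w$ consists of the first $n$ coefficients of $x$, we write $p_n,q_n$ for $p(w),q(w)$. The following estimates are classical (see \cite{Khi}):
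\begin{gather}
q(u)q(v)\leq q(uv)\leq2q(u)q(v),\qquad q(w)\geq\max\{a_1\cdots a_n,\,2^{(n-1)/2}\},\label{mult}\\
\tfrac12q(w)^{-2}\leq|I(w)|\leq q(w)^{-2},\label{length}\\
\Big|x-\frac{p_n}{q_n}\Big|<\frac1{q_nq_{n+1}}\leq\frac1{a_{n+1}(x)q_n^2}.\label{approx}
\end{gather}

\subsection{Pressure functions}
For $M\in\N\cup\{\infty\}$, let $\N_{\leq M}:=\{a\in\N:a\leq M\}$ and
\[
Y_{M,m}(\theta):=\sum_{w\in(\N_{\leq M})^m}q(w)^{-2\theta},\qquad
\PP_M(\theta):=\lim_{m\to\infty}\frac1m\log Y_{M,m}(\theta)\qquad(\theta>0).
\]
The limit exists, possibly as $+\infty$, because $Y_{M,m}$ is submultiplicative in $m$ by \eqref{mult}. Note that $\PP_\infty=\PP$. The next lemma is well known (see \cite{MU}); we prove it for completeness.

\begin{lemma}\label{pressure}
Let $0<\theta\leq1$.
\begin{enumerate}
\item[(i)] $\PP_M(\theta)$ is finite if $M<\infty$ or $\theta>1/2$, and is $+\infty$ otherwise. When it is finite, $e^{m\PP_M(\theta)}\leq Y_{M,m}(\theta)\leq4e^{m\PP_M(\theta)}$ for all $m\geq0$.
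\item[(ii)] $\PP_M(\theta)\to\PP(\theta)$ as $M\to\infty$.
\item[(iii)] $\PP$ is continuous on $(1/2,1]$ and strictly decreasing on $(1/2,\infty)$. It tends to $+\infty$ at $1/2$, and $\PP(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mult}, $(Y_{M,m}/4)^r\leq Y_{M,rm}\leq Y_{M,m}^r$. Letting $r\to\infty$ gives
\begin{equation}\label{sandwich}
\frac1m\log\frac{Y_{M,m}(\theta)}4\leq\PP_M(\theta)\leq\frac1m\log Y_{M,m}(\theta)\qquad(m\geq1).
\end{equation}
Since $Y_{M,1}(\theta)=\sum_{a\in\N_{\leq M}}a^{-2\theta}$, this proves (i) and the behaviour at $1/2$. For (ii), use $\PP_M\leq\PP$, and in the left inequality of \eqref{sandwich} let first $M$ and then $m$ tend to infinity. Also by \eqref{sandwich}, $\PP$ is a uniform limit of continuous functions on $(1/2,1]$. The bound $q(w)\geq2^{(m-1)/2}$ gives $\PP(\theta+\varepsilon)\leq\PP(\theta)-\varepsilon\log2$ for $\varepsilon>0$. Finally, $1\leq Y_{\infty,m}(1)\leq2$ by \eqref{length}.
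\end{proof}

\subsection{Hausdorff measure and Hausdorff dimension}
For upper bounds we use that $\hd X\leq\theta$ if $X$ has countable covers by intervals $U_i$ with $\sum|U_i|^\theta$ arbitrarily small. For lower bounds we use the following lemma. Given nonempty sets $A_n\subseteq\N$ and $\theta>0$, put
\begin{equation}\label{product}
\begin{gathered}
F:=\{x\in\mathbb I:a_n(x)\in A_n\text{ for all }n\},\\
W_n:=A_1\times\dots\times A_n,\qquad Z_n:=\sum_{w\in W_n}q(w)^{-2\theta}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lower}
Let $0<\theta<1$. If all the $A_n$ are finite and
\[
C:=\sum_{n\geq1}\frac{(\sharp A_n)^{1-\theta}}{Z_n}<\infty,
\]
then $\hd F\geq\theta$.
\end{lemma}

\begin{proof}
The set $F$ is compact, being a continuous image of $\prod_nA_n$. So it suffices to bound $\sum_i|U_i|^\theta$ from below for finite covers of $F$ by bounded open intervals $U_i$. Such a cover has a Lebesgue number, so we can fix $N$ such that each $I(u)$ with $u\in W_N$ lies in some $U_i$.

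Give each $u\in W_N$ the weight $q(u)^{-2\theta}/Z_N$. These weights sum to $1$. Let $1\leq n\leq N$, and let $R$ be the sum of $q(v)^{-2\theta}$ over $v\in A_{n+1}\times\dots\times A_N$. By \eqref{mult}, $Z_N\geq Z_nR/4$. Hence, by \eqref{mult} and \eqref{length}, the words beginning with a given $w\in W_n$ have total weight at most
\begin{equation}\label{weight}
\frac{q(w)^{-2\theta}R}{Z_N}\leq\frac{8|I(w)|^\theta}{Z_n}.
\end{equation}

Let $V_{i,n}$ be the set of $w\in W_n$ such that $I(w)\subseteq U_i$ and no shorter nonempty prefix of $w$ has this property. For $n\geq2$, the cylinder of order $n-1$ containing such an $I(w)$ meets both $U_i$ and its complement, so it contains an endpoint of $U_i$. At most two cylinders of order $n-1$ do so. Thus $\sharp V_{i,n}\leq2\,\sharp A_n$, which is also true for $n=1$. The cylinders $I(w)$, $w\in V_{i,n}$, are disjoint subsets of $U_i$, so H\"older's inequality gives
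\begin{equation}\label{holder}
\sum_{w\in V_{i,n}}|I(w)|^\theta\leq(2\,\sharp A_n)^{1-\theta}|U_i|^\theta.
\end{equation}
Every $u\in W_N$ has a prefix in some $V_{i,n}$. By \eqref{weight} and \eqref{holder},
\[
1\leq\sum_i\sum_{n=1}^N\frac8{Z_n}\sum_{w\in V_{i,n}}|I(w)|^\theta\leq16\,C\sum_i|U_i|^\theta.
\]
Therefore $\mathcal H^\theta(F)\geq1/(16C)>0$.
\end{proof}

\section{A criterion for the dimension}\label{sec:crit}
In this section we assume (H2), but not (H1) or (H3). For $M\in\N\cup\{\infty\}$, let $E_M$ be the set of $x\in E_L$ with $a_n(x)\leq M$ at every free position. Thus
\begin{equation}\label{union}
E=\bigcup_{M\in\N}E_M,\qquad E_L=E_\infty.
\end{equation}

\begin{proposition}\label{crit}
Let $0<\theta<1$ and $\PP_M(\theta)<\infty$. Define
\[
\Phi_k:=n_k\PP_M(\theta)-(2\theta-1)L_k-(1-\theta)\log s_k,\qquad
\Delta_M(\theta):=\liminf_{k\to\infty}\frac{\Phi_k}{n_k+L_k}.
\]
\begin{enumerate}
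\item[(a)] If $\Delta_M(\theta)<0$, then $\hd E_M\leq\theta$.
\item[(b)] If $\Delta_M(\theta)>0$, $\PP_M(\theta)>0$ and $M<\infty$, then $\hd E_M\geq\theta$.
\end{enumerate}
\end{proposition}

The set $E_M$ is a countable union of sets $F$ as in \eqref{product}, in which
\begin{itemize}
\item $A_n=\N_{\leq M}$ for every free $n$;
\item $A_{n_k}=\N\cap(s_k,s_k+t_k]$ for all large $k$;
\item the finitely many remaining $A_{n_k}$ are singletons.
\end{itemize}
By countable stability of the dimension, it is enough to prove (a) and (b) for one arbitrary such $F$, which we now fix. Error terms may depend on $F$, $M$ and $\theta$.

\begin{lemma}\label{partition}
As $k\to\infty$, uniformly for $n_k\leq n<n_{k+1}$,
\[
\log Z_n=n\PP_M(\theta)-(2\theta-1)L_k+o(L_k).
\]
\end{lemma}

\begin{proof}
Cut each word of $W_n$ into the $k$ letters at positions $n_1,\dots,n_k$ and the $k+1$ blocks around them. The blocks have lengths $m_0,\dots,m_k\geq0$ with sum $n-k$. By \eqref{mult}, each of the $2k$ cuts changes $q$ by a factor of at most $2$, so
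\[
\log Z_n=\sum_{j=0}^k\log Y_{M,m_j}(\theta)+\sum_{j=1}^k\log\sum_{a\in A_{n_j}}a^{-2\theta}+O(k).
\]
The first sum is $n\PP_M(\theta)+O(k)$ by Lemma \ref{pressure}(i). By (H2), both $\log\sharp A_{n_j}$ and $\log a$ are $(1+o(1))\log s_j$ as $j\to\infty$, uniformly for $a\in A_{n_j}$. Hence the second sum is $(1-2\theta)L_k+o(L_k)$. Finally, $k=o(L_k)$ because $s_k\to\infty$.
\end{proof}

\subsection{Upper bound}\label{sec:up}
Suppose that $\Delta_M(\theta)<0$. For large $k$, \eqref{approx} shows that $F$ is covered by the intervals with centre $p(w)/q(w)$ and radius $q(w)^{-2}s_k^{-1}$, where $w\in W_{n_k-1}$. The $\theta$th powers of their lengths sum to $2^\theta Z_{n_k-1}s_k^{-\theta}$. By Lemma \ref{partition}, the logarithm of this sum is
\[
n_k\PP_M(\theta)-(2\theta-1)L_{k-1}-\theta\log s_k+o(L_k)=\Phi_k+o(L_k),
\]
which tends to $-\infty$ along a subsequence. This proves (a).

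\subsection{Lower bound}
Under the assumptions of (b), fix $0<\delta<\min\{\Delta_M(\theta),\PP_M(\theta)\}$. For $n_k\leq n<n_{k+1}$ we have $\log\sharp A_n\leq\log s_k+o(L_k)$, since $\sharp A_n=M$ unless $n=n_k$. For large $k$, Lemma \ref{partition} therefore gives
\begin{align*}
\log\frac{Z_n}{(\sharp A_n)^{1-\theta}}&\geq(n-n_k)\PP_M(\theta)+\Phi_k+o(L_k)\\
&\geq\delta(n-n_k)+\delta(n_k+L_k)+o(L_k)\geq\delta n.
\end{align*}
So the series in Lemma \ref{lower} converges, and (b) follows.\qed

\section{Proof of the first and second statements of Theorem \ref{main}}\label{sec:finite}
Let $\alpha<\infty$. Whenever $0<\theta<1$ and $\PP_M(\theta)<\infty$, (H3) gives
\[
\Delta_M(\theta)=\frac{\PP_M(\theta)-h(\theta)}{1+\alpha},\qquad
h(\theta):=(2\alpha-\beta)\theta-(\alpha-\beta).
\]
Since $0\leq\beta\leq\alpha$, the function $h$ is nondecreasing, with $h(1/2)\geq0$ and $h(1)=\alpha$. By Lemma \ref{pressure}(iii), $\PP-h$ has a unique zero $\theta_0$. It lies in $(1/2,1]$, and equals $1$ exactly when $\alpha=0$.

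If $\theta_0<\theta<1$, then $\Delta_\infty(\theta)<0$, so $\hd E_L\leq\theta$ by Proposition \ref{crit}(a). Hence $\hd E_L\leq\theta_0$, a bound which is trivial when $\theta_0=1$.

If $1/2<\theta<\theta_0$, then Lemma \ref{pressure}(ii) provides a finite $M$ with $\PP_M(\theta)>h(\theta)\geq0$. So $\hd E\geq\hd E_M\geq\theta$ by Proposition \ref{crit}(b).

Thus $\theta_0\leq\hd E\leq\hd E_L\leq\theta_0$, which proves (i) and (ii).\qed

\section{Proof of the third statement of Theorem \ref{main}}\label{sec:infinite}

\subsection{The dimension of $E$}\label{sec:E}
In this subsection we use only (H2) and $L_k/n_k\to\infty$. Whenever $0<\theta<1$ and $\PP_M(\theta)<\infty$,
\begin{equation}\label{Dinf}
\Delta_M(\theta)=1-2\theta-(1-\theta)\limsup_{k\to\infty}\frac{\log s_k}{L_{k-1}+\log s_k}=\frac{1-(2+\xi)\theta}{1+\xi},
\end{equation}
where the last expression means $-\theta$ if $\xi=\infty$.

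If $1/(2+\xi)<\theta<1$, Proposition \ref{crit}(a) applies to every finite $M$, so $\hd E\leq\theta$ by \eqref{union}. If $0<\theta<1/(2+\xi)$, then $\PP(\theta)=\infty$, so $\PP_M(\theta)>0$ for some finite $M$ by Lemma \ref{pressure}(ii). Proposition \ref{crit}(b) then gives $\hd E\geq\theta$. Hence
\begin{equation}\label{dimE}
\hd E=\frac1{2+\xi}.
\end{equation}

\subsection{The dimension of $E_L$}\label{sec:EL}
Note that $\gamma\geq1$, since $s_k\to\infty$.

\subsubsection*{Upper bound}
For $1/2<\theta<1$, we may take $M=\infty$ in \eqref{Dinf}, and then $\Delta_\infty(\theta)<0$. So $\hd E_L\leq1/2$, which settles the case $\gamma=1$.

Now let $1<b<\gamma$ and $x\in E_L$. We claim that
\begin{equation}\label{jump}
q_{n+1}\geq e^{b^n}q_n^b\quad\text{for infinitely many }n.
\end{equation}
Otherwise $b^{-n-1}\log q_{n+1}\leq b^{-n}\log q_n+1/b$ for all large $n$, so $\log q_n=O(nb^n)$. As $s_k<q_{n_k}$ for large $k$, this would give $\gamma\leq b$.

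By \eqref{approx} and \eqref{jump}, for infinitely many $n$ the point $x$ lies within $e^{-b^n}q(w)^{-(b+1)}$ of $p(w)/q(w)$ for some $w\in\N^n$. Let $\theta>1/(b+1)$. By \eqref{mult},
\[
\sum_{n\geq1}\sum_{w\in\N^n}\big(e^{-b^n}q(w)^{-(b+1)}\big)^\theta\leq\sum_{n\geq1}e^{-\theta b^n}\Big(\sum_{a\geq1}a^{-(b+1)\theta}\Big)^n<\infty.
\]
For every $N$, the corresponding intervals with $n\geq N$ cover $E_L$, so $\hd E_L\leq\theta$. Letting $\theta\downarrow1/(b+1)$ and $b\uparrow\gamma$, we obtain $\hd E_L\leq1/(\gamma+1)$.

\subsubsection*{Lower bound}
We may assume $\gamma<\infty$. Fix $b>c>\gamma$, and let $i(n)$ be the number of free positions in $\{1,\dots,n\}$. By (H1), $i(n)/n\to1$. We prescribe a range for every coefficient by setting
\[
(s'_n,t'_n):=\begin{cases}(s_k,t_k)&\text{if }n=n_k,\\
\big(\exp(b^{i(n)}),\exp(b^{i(n)})\big)&\text{if $n$ is free.}\end{cases}
\]
Let $E'$, $L'_n$ and $\xi'$ be the analogues of $E$, $L_k$ and $\xi$ for these sequences and the positions $1,2,3,\dots$. Then $E'\subseteq E_L$. The new sequences tend to infinity and satisfy (H2), and
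\[
L'_n\geq b+b^2+\dots+b^{i(n)}=\frac{b^{i(n)+1}-b}{b-1}.
\]
In particular $L'_n/n\to\infty$, so \eqref{dimE} applies to $E'$.

If $n+1$ is free, then $\log s'_{n+1}=b^{i(n)+1}\leq(b-1)L'_n+b$. If $n+1=n_k$ with $k$ large, then $\log s'_{n+1}\leq c^{n+1}$, which is $o(b^{i(n)})$ and hence $o(L'_n)$. Thus $\xi'\leq b-1$, and
\[
\hd E_L\geq\hd E'=\frac1{2+\xi'}\geq\frac1{b+1}.
\]
Letting $b\downarrow\gamma$ completes the proof of Theorem \ref{main}.\qed

\end{document}
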